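# Integrable homogeneous potentials of degree −1: classification by monodromy at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known integrability tests for homogeneous potentials of degree −1 constrain a finite jet of the potential at a Darboux point, and they leave infinitely many Hessian eigenvalues undecided. We replace them by classifications. In every dimension, a real meromorphic potential with a Darboux point is integrable exactly when it equals $\sum a_i/q_i$ in orthonormal coordinates. In the plane we classify all complex integrable potentials with a Darboux point, proving a conjecture of Combot. We also show that the Kepler potential is the only integrable one that is real analytic on $\mathbb R^n\setminus\{0\}$, and that the collinear $N$-body problem is not integrable for any $N\ge3$ and any positive masses.

## 1. Introduction

### Setting

Let $n\ge2$ and $u\cdot v=\sum u_iv_i$. A *cone* is a connected complex manifold $\Omega$ with a local biholomorphism $q:\Omega\to\mathbb C^n\setminus\{0\}$ and a holomorphic $\mathbb C^*$-action covering $q\mapsto s^\nu q$, for some integer $\nu\ge1$. Thus $\tau q\in\Omega$ is defined for $\tau$ on the Riemann surface of the logarithm, and $e^{2\pi i\nu}$ acts trivially.

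A *potential* is a nonzero holomorphic function $V$ on a cone with $V(\tau q)=\tau^{-1}V(q)$. This includes multivalued functions such as $1/\sqrt{q\cdot q}$. A potential meromorphic on $\mathbb C^n$ is rational, and for it we take $\Omega$ to be the complement of the poles.

As in [3], $V$ is *integrable* if $H=\frac12p\cdot p-V(q)$ has $n$ independent, Poisson commuting first integrals meromorphic on $\Omega\times\mathbb C^n$. The sign of $V$ is immaterial. A *Darboux point* is a point $c\in\Omega$ with $\nabla V(c)=\gamma c$. We allow $\gamma=0$ and $c\cdot c=0$. Whenever we speak of Hessian eigenvalues, we assume $\gamma=-1$.

### Previous results

- If $V$ is integrable, every eigenvalue of $\nabla^2V(c)$ has the form $(k-1)(k+2)/2$ with $k\in\mathbb N$ (Morales-Ruiz and Ramis [7], following Yoshida).
- For a diagonalizable Hessian, Combot [1] found the second-order conditions, a table of third derivatives that must vanish. Combot and Koutschan [2] found third-order conditions for $n=2$.
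- For $n=2$ and $c\cdot c\ne0$, Combot [3] classified the integrable potentials with eigenvalues in $\{-1,0,2\}$. He excluded a few more eigenvalues by computer and conjectured that no other eigenvalue occurs.
- The only integrable potentials real analytic on $\mathbb R^2\setminus\{0\}$ are $a/|q|$ [3]. See [5] for other degrees.
- For all positive masses, the collinear $N$-body problem is known to be non-integrable when $N=3,4$, and the planar problem when $N\ge3$ [4, 6].

### New results

Call an irreducible hypersurface $\{F=0\}$ *isotropic* if $\nabla F\cdot\nabla F$ vanishes on it.

**Theorem A.** *Let $V$ be an integrable meromorphic potential on $\mathbb C^n$ with a Darboux point. After a complex orthogonal change of coordinates,*
$$V=\frac{a_1}{q_1}+\dots+\frac{a_r}{q_r}+W(q_{r+1},\dots,q_n),\qquad 0\le r\le n,$$
*where every polar component of $W$ is isotropic. If $V$ has real coefficients, then $W=0$ and the change of coordinates can be taken real. Conversely, every potential $\sum a_i/q_i$ is integrable.*

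For real potentials this replaces the table of [1] by a necessary and sufficient condition. In particular, only the eigenvalues $0$ and $2$ occur. Section 6 shows that reality cannot be dropped from this conclusion when $n\geq3$.

**Theorem B.** *Let $n=2$. Suppose that $V$ has a Darboux point, or that $V$ is meromorphic on $\mathbb C^2$. Then $V$ is integrable if and only if, after a complex orthogonal change of coordinates, it is one of*
$$\frac a{\sqrt{q\cdot q}},\qquad \frac a{q_1}+\frac b{q_2},\qquad \frac{a(q_1-iq_2)}{(q_1+iq_2)^2}+\frac b{q_1+iq_2}.$$

These potentials are known (see [3], which credits the third to Hietarinta). What is new is that the list is complete. Their eigenvalues lie in $\{-1,0,2\}$, which proves the conjecture above. Degenerate and isotropic Darboux points are covered as well.

Next let $V\neq0$ be real analytic on $\mathbb R^n\setminus\{0\}$ and positively homogeneous of degree $-1$. Let $\mathcal N$ be any connected neighbourhood of the real unit sphere in the quadric $u\cdot u=1$ to which $V$ extends. We regard $V$ as a potential on $\Omega=\mathcal N\times\mathbb C^*$, with $q=ru$.

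**Theorem C.** *In every dimension, such a potential is integrable if and only if $V=a/|q|$.*

**Corollary D.** *For all $N\ge3$ and all positive masses, the collinear Newtonian $N$-body problem is not integrable.*

**Method and scope.** We combine Ziglin's idea that branching of solutions obstructs integrability [8] with the Dollard asymptotics of long-range scattering (see [9]) and the Born expansion. The proofs use meromorphy of the integrals on all of $\Omega\times\mathbb C^n$, whereas the tests in [1, 2, 7] need it only near one orbit. We make no claim about the order at which the variational equations fail to be virtually abelian.

## 2. The obstruction

Put $H_\varepsilon=\frac12p\cdot p-\varepsilon V$, so that $\ddot q=\varepsilon\nabla V(q)$. The scaling
$$(q,p,\tau,\varepsilon)\mapsto(sq,p,s\tau,s\varepsilon)\tag{1}$$
maps solutions to solutions and multiplies the symplectic form by $s$. So integrability does not depend on $\varepsilon\ne0$.

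Throughout, $X=\nabla V(v)$, and $\partial_X$ denotes differentiation in the direction $X$ with respect to the variable $b$, with $v$ fixed.

**Lemma 1.** *Let $(v,b,\varepsilon)$ range over a compact subset of $\Omega\times\mathbb C^n\times\mathbb C$, and let $A>0$. For $R$ large, there is a unique solution on the sector $|\tau|>R$, $|\arg\tau|<A$ of the form*
$$q(\tau)=v\tau-\varepsilon X\log\tau+b+u(\tau),\qquad u(\tau)\to0.\tag{2}$$
*It is holomorphic in $v,b,\varepsilon$ and in any holomorphic parameters of $V$. The map $\Psi^\tau(v,b)=(q(\tau),\dot q(\tau))$ is symplectic, and*
$$\Psi^{\tau+s}(v,b)=\Psi^\tau(v,b+sv),\qquad \Psi^{\tau e^{2\pi i\nu}}(v,b)=\Psi^\tau(v,b-2\pi i\nu\varepsilon X).\tag{3}$$
*Every solution defined along a ray, with $q(\tau)/\tau\to v\in\Omega$, has the form (2).*

*Proof.* The equation of motion is equivalent to
$$u(\tau)=\varepsilon\int_\tau^\infty\frac{\sigma-\tau}{\sigma^2}\left[\nabla V\Big(v+\frac{b-\varepsilon X\log\sigma+u(\sigma)}\sigma\Big)-X\right]d\sigma,$$
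integrated along the ray through $\tau$. On the unit ball of bounded holomorphic functions, the right side is $O(|\tau|^{-1}\log|\tau|)$ and has Lipschitz constant $O(1/R)$. The contraction principle gives existence, holomorphic dependence and uniqueness, also on a single ray. Uniqueness gives (3).

The pull-back of $\sum dp_i\wedge dq_i$ by $\Psi^\tau$ is independent of $\tau$. We have $\dot u=O(|\tau|^{-2}\log|\tau|)$, and $\sum dv_i\wedge dX_i=0$ by symmetry of the Hessian. Letting $\tau\to\infty$ shows that the pull-back is $\sum dv_i\wedge db_i$.

Finally, if $q/\tau\to v$, then $\ddot q=O(|\tau|^{-2})$, so $q=v\tau+O(\log|\tau|)$. Hence $\ddot q=\varepsilon X\tau^{-2}+O(|\tau|^{-3}\log|\tau|)$. Integrating twice gives (2). ∎

A trajectory has an *end* $(v,b)$, with *velocity* $v$, if it can be continued in $\Omega\times\mathbb C^n$ along some path in complex time to a point $\Psi^\tau(v,b)$. Nearby trajectories then have nearby ends. So each end gives local canonical coordinates $(v,b)$, holomorphic in the parameters. We call the local first integral $V(v)$ a *branch*. Different ends may give different branches.

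**Property (P).** For $\varepsilon\ne0$, any two branches defined at the same point Poisson commute.

Equivalently, if $(v,b)$ and $(\tilde v,\tilde b)$ are the coordinates given by two ends, then
$$\partial_X\,V\big(\tilde v(v,b)\big)=0.\tag{4}$$

**Proposition 2.** *Suppose that $V$ has a Darboux point and $\varepsilon\ne0$. If $I$ is a meromorphic first integral of $H_\varepsilon$, then $f=I\circ\Psi^\tau$ satisfies $\partial_Xf=0$. Consequently, if $V$ is integrable, it has property (P).*

*Proof.* The function $f$ is independent of $\tau$, so it is meromorphic on all of $\Omega\times\mathbb C^n$. Let $\nabla V(c)=\gamma c$ and put $Y(v)=\nabla V(v)-\gamma v$. By (3),
$$f(v,b+sY(v))=f(v,b)\qquad\text{for all } s\in2\pi i\nu\varepsilon\mathbb Z.$$
Near $(c,0)$ write $f=f_1/f_2$ with $f_1,f_2$ holomorphic, and consider
$$f_1(v,b+sY(v))\,f_2(v,b)-f_1(v,b)\,f_2(v,b+sY(v)).$$
Since $Y(c)=0$, each Taylor coefficient of this expression at $(c,0)$ is a polynomial in $s$. Each has infinitely many zeros, so it vanishes. Thus $f$ is invariant in the direction $Y(v)$ near $(c,0)$, and hence everywhere. By (3) it is also invariant in the direction $v$. So $\partial_Xf=0$.

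This says that every branch commutes with every meromorphic first integral. If $V$ is integrable, the Hamiltonian fields of all branches therefore lie in $\bigcap_j\ker dI_j$, which is Lagrangian at a generic point. So the branches commute. ∎

By (1), it suffices to check (P) for one $\varepsilon\neq0$. By (4) and Lemma 1, property (P) is preserved by:

- orthogonal changes of coordinates and multiplication of $V$ by a nonzero constant;
- passage to the limit $s\to0$ in a holomorphic family $V_s$ on a fixed cone;
- restriction of a rational $V$ to a nondegenerate linear subspace that is not contained in the poles and to which $\nabla V$ is tangent.

## 3. Consequences of (P), and proof of Theorem C

Fix $v\in\Omega$. Let $\Gamma$ be a path in the $\tau$-plane that comes from infinity along a ray and returns to infinity along a ray. Suppose that the line $b+v\tau$ lifts to $\Omega$ along $\Gamma$. Suppose also that $(b+v\tau)/\tau$ tends to $v$ at the start of $\Gamma$, and to a point $v^*\in\Omega$ over the same vector at its finish. Put $X^*=\nabla V(v^*)$. For rational $V$ we have $X^*=X$. Integrating along $\Gamma$, define
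$$P(\tau)=\int_\infty^\tau\nabla V(b+v\sigma)\,d\sigma,\qquad \Delta(b)=\int_\Gamma\nabla V(b+v\tau)\,d\tau,\qquad h(b)=\int_\Gamma P\cdot P\,d\tau.$$
The functions $\Delta$ and $h$ are invariant in the direction $v$ and homogeneous of degree $-1$ in $b$.

**Lemma 3.** *Assume (P).*

1. *We have $X^*\cdot\partial_X\Delta=0$ and $\partial_X\partial_{X^*}\Delta=0$.*
2. *If $\Delta$ vanishes identically in $b$, then $\partial_X\partial_{X^*}h=0$.*

*Proof.* For small $\varepsilon$, the solution (2) continues along $\Gamma$ and has a second end, with velocity
$$\tilde v=v^*+\varepsilon\int_\Gamma\nabla V(q(\tau))\,d\tau=v^*+\varepsilon\Delta+\varepsilon^2\Delta_2+O(\varepsilon^3).$$
The integrand is holomorphic in $(b,\varepsilon)$ and uniformly $O(|\tau|^{-2})$, so we may differentiate under the integral sign. The term of order $\varepsilon$ in (4) gives $X^*\cdot\partial_X\Delta=0$. Taking the gradient in $b$ and using the symmetry of the matrix $\partial\Delta/\partial b$ completes part 1.

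Write $q=b+v\tau+\varepsilon Q+O(\varepsilon^2)$. Then $\dot Q=P$ and $Q=O(|\tau|)$. The matrix $M=\partial P/\partial b$ is symmetric. If $\Delta\equiv0$, it is $O(|\tau|^{-2})$ at both ends of $\Gamma$, and so
$$\Delta_2=\int_\Gamma\dot MQ\,d\tau=-\int_\Gamma MP\,d\tau=-\tfrac12\nabla_bh.$$
The term of order $\varepsilon^2$ in (4) gives part 2. ∎

**Proof of Theorem C.** The Kepler potential is integrable, by $H$ and the functions $\sum_{i<j\le k}(q_ip_j-q_jp_i)^2$ for $2\le k\le n$.

Conversely, let $V$ be integrable and not radial. An extremum of $V$ on the sphere is a Darboux point, so (P) holds. By analyticity, we can choose a real $v\neq0$ such that neither $\nabla V(v)$ nor $\nabla V(-v)$ is parallel to $v$.

Take $\Gamma$ to be the real axis, traversed from $+\infty$, and let $b\in\mathbb R^n\setminus\mathbb Rv$. Near $v^*$ the potential is given by the real function $-V(-q)$, so $X^*=\nabla V(-v)$.

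Let $g$ be a smooth function on $(\mathbb R^n/\mathbb Rv)\setminus\{0\}$, positively homogeneous of negative degree. If its derivative along a nonzero vector vanishes, then $g=0$. Indeed, every point lies on a half-line avoiding $0$ along which $g$ is constant and tends to zero.

Applying this twice to Lemma 3(1) gives $\Delta=0$. Applying it twice to Lemma 3(2) then gives $h=0$. Since $P$ is real, it follows that $P=0$. So $\nabla V=0$ off $\mathbb Rv$, and $V=0$, a contradiction. ∎

We also need a version of (P) for other limits. Recall that the bracket of two first integrals can be computed from their restrictions to a section transverse to the flow in an energy level.

**Lemma 4.** *On a fixed open set with canonical coordinates, let holomorphic functions $\varphi_\eta$ converge uniformly to $\varphi_0$ as $\eta\to0$. Let $T_\eta=\mathrm{id}+\eta Z+O(\eta^2)$ be holomorphic maps, where $Z$ is the Hamiltonian field of $J$. If $\{\varphi_\eta,\varphi_\eta\circ T_\eta\}=0$, then $\{\varphi_0,\{\varphi_0,J\}\}=0$.*

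*Proof.* By Cauchy's estimates, $(\varphi_\eta\circ T_\eta-\varphi_\eta)/\eta\to Z\varphi_0$ locally uniformly, together with derivatives. Take the bracket with $\varphi_\eta$ and pass to the limit. ∎

**Lemma 5.** *Let $m\ge1$, and let $\alpha=\frac12$ or $\alpha=-\frac m{m+1}$. The form $(1-u^{-m})^\alpha du$ has a nonzero period on the Riemann surface of $(1-u^{-m})^\alpha$ over $\{u\in\mathbb C:u^m\ne0,1\}$.*

*Proof.* Otherwise the form has a primitive that is rational on this curve. Averaging over the cyclic deck group, we may take the primitive to be $(1-u^{-m})^{\alpha+1}\rho(u)$ with $\rho\in\mathbb C(u)$. Then
$$(1-u^{-m})\rho'+(\alpha+1)m\,u^{-m-1}\rho=1.$$
Since $\alpha\notin\mathbb Z$, comparing leading terms shows that $\rho$ has no pole in $\mathbb C^*$. So $\rho$ is a nonzero Laurent polynomial. Its behaviour at infinity shows that all its exponents are at most $1$.

If $l$ is the lowest exponent, the coefficient of $u^{l-m-1}$ gives $l=(\alpha+1)m$. But neither $3m/2$ nor $m/(m+1)$ is an integer $\le1$. ∎

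## 4. Meromorphic potentials

In Lemmas 6–8, $V$ is a rational potential with property (P).

**Lemma 6.** *Suppose that $V$ has a pole along a non-isotropic hyperplane. Write this hyperplane as $z=0$ in orthonormal coordinates $q=(x,z)$. Then $V=a/z+W(x)$.*

*Proof.* Write $V=N/z^m$, where $\kappa(x)=N(x,0)\not\equiv0$ is homogeneous of degree $m-1$. Choose a ball $B$ centred on the hyperplane, such that $N$ is holomorphic and nowhere zero near $\bar B$. Fix points $(x_1,0)$ and $v=(v',w)$ in $B$, with $w\ne0$. The vector $X'=X-(X_z/w)v$ is tangent to the hyperplane, and
$$w^{m+2}X'\longrightarrow m\,\kappa(v')\,v'\qquad(w\to0).\tag{5}$$

*Step 1: a branch near the pole.* Put $\varepsilon=\eta^m$ with $\eta>0$ small, and let $R$ be a large constant. In the level $H_\varepsilon=\frac12v\cdot v$, take the section $z=\eta Rw$, with $p_z$ near $w$. It has canonical coordinates $(x,p')$ near $(x_1,v')$. Put $\omega(p')=(v\cdot v-p'\cdot p')^{1/2}$, with $\omega(v')=w$.

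Start on this section at time $t=\eta R$ and follow real time forward. Fix a small $\delta>0$. As long as $|p-v|\le\delta$, we have $q/(1+t)\in B$ and $|z|\ge|w|t/2$. Hence
$$|\nabla_xV|\le C(1+t)^{m-2}t^{-m},\qquad|\partial_zV|\le C(1+t)^{m-1}t^{-m-1}.$$
So $p'$ changes in total by $O(\eta|\log\eta|)$, and $p_z$ by $O(R^{-m}+\eta^m)$. For $R$ large, $\eta$ small and $(x,p')$ in a small fixed neighbourhood, the inequality $|p-v|\le\delta$ therefore persists for all time.

By Lemma 1 the trajectory has an end. By the estimate on $p'$ and conservation of energy, its velocity tends uniformly to $(p',\omega(p'))$ as $\eta\to0$. So the corresponding branch $\varphi_\eta$ converges to $\varphi_0=V(p',\omega(p'))$. The gradient of $\varphi_0$ at $p'=v'$ is $X'$.

*Step 2: the pole is simple with constant residue.* Use $\zeta=z/\eta$ as time. The motion of $(x,p')$ has Hamiltonian
$$-\eta\,p_z=-\eta\big(\omega(p')^2+2\zeta^{-m}N(x,\eta\zeta)\big)^{1/2}.$$
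Take a loop based at $\zeta=Rw$ along which this square root, for $\eta=0$, is regular and returns to its initial value. The loop defines a return map $T_\eta$ as in Lemma 4, with
$$J=-\oint(\omega^2+2\kappa\zeta^{-m})^{1/2}d\zeta=-\omega\Big(\frac{-2\kappa(x)}{\omega^2}\Big)^{1/m}\oint(1-u^{-m})^{1/2}du.$$
By Lemma 5, we can choose the loop so that the last integral is nonzero.

Both $\varphi_\eta$ and $\varphi_\eta\circ T_\eta$ are branches, so Lemma 4 gives $D^2(\kappa^{1/m})(x_1)(X',X')=0$. By (5), $D^2(\kappa^{1/m})(x_1)(v',v')=0$ for all $x_1,v'$ in an open set. So $\kappa^{1/m}$ is affine. It is also nonzero and homogeneous of degree $1-1/m$. Hence $m=1$ and $\kappa$ is a constant $a\ne0$.

*Step 3: separation.* Now $W=V-a/z$ is holomorphic on $B$. Apply Lemma 3 with $b$ near $(x_1,0)$, and with $\Gamma$ coming in along the positive real axis, circling $0$ and going back. Then $\Delta\equiv0$, since $\nabla(a/z)$ has no residue along the line. For $b=(x,0)$,
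$$P(\tau)=\frac{a\,e_z}{w^2\tau}-\int_\tau^\infty\nabla W(b+v\sigma)\,d\sigma.$$
Therefore
$$h=-\frac{4\pi ia}{w^2}\,G(x),\qquad G(x)=\int_0^\infty\partial_zW(x+v'\tau,w\tau)\,d\tau.$$
Since $h$ is invariant in the direction $v$, Lemma 3(2) gives $D^2G(X',X')=0$.

Suppose that $\partial_zW=z^kg(x)+O(z^{k+1})$ with $g\not\equiv0$. Then $g$ is homogeneous of degree $-k-2$. As $w\to0$, the function $w^{-k}G$ converges locally uniformly to
$$G_0(x)=\int_0^\infty\tau^kg(x+v'\tau)\,d\tau,$$
which is homogeneous of degree $-1$ in $x$. By (5), $D^2G_0(v',v')=0$. At $x=v'$, Euler's identity turns this into
$$0=2G_0(v')=2g(v')\int_0^\infty\frac{\tau^k\,d\tau}{(1+\tau)^{k+2}}=\frac{2g(v')}{k+1}.$$
This holds for an open set of $v'$, a contradiction. So $\partial_zW=0$. ∎

Write $\xi\wedge\xi'$ for the infinitesimal rotation $q\mapsto(\xi\cdot q)\xi'-(\xi'\cdot q)\xi$.

**Lemma 7.** *Let $D=\{F=0\}$ be an irreducible polar component of $V$ that is not a hyperplane. Let $L$ be the span of its normals $\nabla F(x)$, $x\in D$. Then $\dim L\ge2$, the potential $V$ is invariant under $\xi\wedge\xi'$ for all $\xi,\xi'\in L$, and $D$ is isotropic.*

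*Proof.* The normal direction of $D$ is not constant, so $\dim L\geq2$. Let $x_0$ be a generic point of $D$ and $\xi=\nabla F(x_0)$. Near $x_0$ we have $V=N/F^m$, with $N$ holomorphic and nonzero. The hyperplane $\xi^\perp$ is not polar, and the Hessian of $F$ at $x_0$ does not vanish identically on it. Choose $v\in\xi^\perp\cap\Omega$ with $\partial_v^2F(x_0)\ne0$. We claim that $\xi\cdot X=0$.

Put $u=\partial_vF$. For $x\in D$ near $x_0$ with $u(x)\ne0$, let $\rho(x)=\operatorname{Res}_{\tau=0}V(x+v\tau)$. Extend $\rho$ off $D$ so that it is invariant in the direction $v$. A path $\Gamma$ circling only this pole has $\Delta=2\pi i\nabla\rho$. So Lemma 3(1) gives $\partial_X^2\rho=0$. On $D$ this reads
$$(u^{-1}Z)^2\rho=0,\qquad Z=uX-(\partial_XF)\,v,$$
where $Z$ is a holomorphic vector field tangent to $D$.

Expanding $F(x+v\tau)=u\tau+\frac12\partial_v^2F\,\tau^2+\cdots$ gives $\rho=u^{1-2m}g$, with $g$ holomorphic near $x_0$ and
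$$g(x_0)=\binom{-m}{m-1}N(x_0)\big(\tfrac12\partial_v^2F(x_0)\big)^{m-1}\ne0.$$
Since $u(x_0)=0$, the value of $u^{2m+3}(u^{-1}Z)^2\rho$ at $x_0$ is $(2m-1)(2m+1)\,g\,(Zu)^2$. Thus
$$0=Zu(x_0)=-(\xi\cdot X)\,\partial_v^2F(x_0),$$
which proves the claim.

By continuity, $\xi\cdot\nabla V=0$ on $\xi^\perp\cap\Omega$ for all $\xi$ in a dense Zariski open subset of the dual variety $D^\vee\subset\mathbb P(L)$. This variety is irreducible, has positive dimension and spans $\mathbb P(L)$. A general hyperplane section of such a variety spans the hyperplane [10, Proposition 18.10].

So for generic $v$, the linear form $\xi\mapsto\xi\cdot\nabla V(v)$ on $L$ vanishes on $L\cap v^\perp$. It is therefore proportional to $\xi\mapsto\xi\cdot v$. This is the asserted invariance.

These rotations preserve $D$. So for $q\in D$ and $\xi,\xi'\in L$,
$$(\xi\cdot q)(\xi'\cdot\nabla F)=(\xi'\cdot q)(\xi\cdot\nabla F).$$
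Take $\xi=\nabla F(q)$, for which $\xi\cdot q=0$. We get $(\xi'\cdot q)\,\nabla F\cdot\nabla F=0$ for all $\xi'\in L$. Since $D\not\subset L^\perp$, the hypersurface $D$ is isotropic. ∎

**Lemma 8.** *Suppose that the polar components of $V$ are hyperplanes $\xi_i\cdot q=0$, and that no $\xi_i\wedge\xi_j$ with $i\ne j$ preserves $V$. Then for generic $v$ and $b$, the function $P(\tau)$ is rational and all residues of $P\cdot P$ vanish.*

*Proof.* Put $d_{ij}(b)=(\xi_i\cdot b)(\xi_j\cdot v)-(\xi_j\cdot b)(\xi_i\cdot v)$ for $i\neq j$. For generic $v$, the hypothesis says that $d_{ij}(X)\ne0$. Let $\mathcal A=\mathbb C[b,d_{ij}^{-1}]$.

An element of $\mathcal A$ killed by $\partial_X$ has a polar set invariant along $X$, so it is a polynomial. Hence $\partial_X$ is injective on homogeneous elements of $\mathcal A$ of negative degree.

The residues of $\nabla V(b+v\tau)$ have components in $\mathcal A$ of degree $-1$. They vanish by Lemma 3(1), applied to a path around a single pole. So $P$ is rational. The residues of $P\cdot P$ again lie in $\mathcal A$ and have degree $-1$, so they vanish by Lemma 3(2). ∎

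**Proof of Theorem A.** The converse is separation of variables. Suppose that $V$ is integrable. By Proposition 2 it has property (P).

By Lemma 6, the non-isotropic polar hyperplanes are mutually orthogonal, and each splits off a term $a_i/q_i$. By Lemma 7, all other polar components are isotropic. This proves the first assertion.

Now let $V$ be real.

*Claim.* There is no subspace $L$ with $\dim L\ge2$, spanned by the normals of some polar components, such that $V$ is invariant under all $\xi\wedge\xi'$ with $\xi,\xi'\in L$.

Suppose there is one. The Lie algebra $\mathfrak g\subset\mathfrak{so}(n,\mathbb C)$ of symmetries of $V$ is stable under complex conjugation. Its connected group preserves each polar component, so $\mathfrak gL\subset L$. Given $\xi'\in L$, choose $0\ne\xi\in L$ with $\bar\xi'\cdot\xi=0$. Then
$$(\bar\xi\cdot\xi)\,\bar\xi'=(\bar\xi\wedge\bar\xi')\,\xi\in L.$$
So $L=\bar L$, and in particular $L$ is nondegenerate.

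Thus $V$ is $SO(L)$-invariant, and $V=R(q_L\cdot q_L,q_{L^\perp})$ with $R$ rational. A polar component with normals in $L$ is a cylinder over a conical hypersurface of $L$. This hypersurface is $SO(L)$-invariant, so it lies in $\{q_L\cdot q_L=0\}$. Hence $R$ has a pole where its first argument vanishes.

Take a unit vector $e\in L$. The field $\nabla V$ is tangent to $\mathbb Ce\oplus L^\perp$, so the restriction $R(z^2,q_{L^\perp})$ has property (P). It has a pole of even order along $z=0$. This contradicts Lemma 6 or, if $L^\perp=0$, homogeneity of degree $-1$. The claim is proved.

By the claim and Lemma 7, all polar components are hyperplanes. By the claim again, Lemma 8 applies.

If $\xi$ is the normal of a non-isotropic polar hyperplane, then so is $\bar\xi$, and $\xi\cdot\bar\xi\neq0$. So the two hyperplanes coincide. The decomposition $V=\sum a_i/q_i+W$ can therefore be taken real.

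Let $P_W$ be defined from $W$ as $P$ is from $V$. Then
$$P\cdot P=\sum_{i\le r}\frac{a_i^2}{v_i^2(b_i+v_i\tau)^2}+P_W\cdot P_W.$$
By Lemma 8, $P_W\cdot P_W$ is a rational function without residues. It is $O(\tau^{-2})$ at infinity. An isotropic hyperplane meets $\mathbb R^n$ in codimension $2$, so a generic real line avoids the poles of $W$. On such a line the residue theorem gives $\int_{\mathbb R}P_W\cdot P_W\,d\tau=0$. Since $P_W$ is real, it vanishes. Hence $W=0$. ∎

**Proof of Corollary D.** In the coordinates $q_i=\sqrt{m_i}\,x_i$, the potential $V=\sum_{i<j}m_im_j/(x_j-x_i)$ is real and rational. It attains a minimum on the part of the unit sphere where $x_1<\dots<x_N$, and this minimum is a Darboux point. The polar hyperplanes $x_1=x_2$ and $x_2=x_3$ are not orthogonal, so Theorem A excludes integrability. ∎

## 5. The plane

Here $n=2$. We use the coordinates $x=(q_1+iq_2)/\sqrt2$ and $y=(q_1-iq_2)/\sqrt2$, in which $q\cdot q=2xy$ and $H=p_xp_y-V$.

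**Proposition 9.** *A rational planar potential with property (P) is, after an orthogonal change of coordinates, $a/q_1+b/q_2$ or $ay/x^2+b/x$.*

*Proof.* If $V$ has a non-isotropic pole, apply Lemma 6. Otherwise $V=f(y/x)/x$, with $f(s)=\sum c_js^j$ a Laurent polynomial. Let $j_-\le j_+$ be its extreme exponents. The reflection $x\leftrightarrow y$ replaces each exponent $j$ by $-1-j$.

*Step 1: there is only one pole.* A rational potential of degree $-1$ is not rotation invariant, so Lemma 8 applies. Along $q=b+v\tau$ we have
$$v\cdot P=V(q),\qquad q\cdot P=V(v).\tag{6}$$
The first identity is immediate. The second follows by integrating $\frac d{dt}\big[tV(q+vt)\big]=-q\cdot\nabla V(q+vt)$, a consequence of Euler's identity. Hence
$$P\cdot P=\frac{V(q)^2\,q\cdot q-2V(q)V(v)\,q\cdot v+V(v)^2\,v\cdot v}{(q\cdot q)(v\cdot v)-(q\cdot v)^2},$$
and the denominator is independent of $\tau$.

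In the coordinates $(x,y)$, take $v=(1,s)$ with $s$ generic. By homogeneity and a shift of $\tau$, we may take $b=(0,1)$. With $\sigma=s+1/\tau$, half the numerator is
$$\sigma f(\sigma)^2-f(s)(s+\sigma)f(\sigma)+sf(s)^2.$$
For a Laurent polynomial $g$ with polynomial part $g_+$, we have $\operatorname{Res}_{\tau=0}g(s+1/\tau)=(g_+)'(s)$. So the vanishing of the residue at $\tau=0$ means
$$\big((sf^2)_+\big)'=f(s)\sum_{j\ge0}(2j+1)c_js^j.$$
The left side is a polynomial. If $j_+\ge0$, the lowest term on the right forces $j_-+j_+\ge0$. By reflection, $j_-<0$ forces $j_-+j_+\le-2$. These cannot both hold. So, after a reflection if necessary, $f$ is a polynomial, of degree $j$ say.

*Step 2: $j\le1$.* Suppose that $j\ge2$. On $\{x\ne0\}$, the potentials $c_j^{-1}s^{2j+1}V(sx,y/s)$ have property (P) for $s\neq0$, and they depend polynomially on $s$. So their limit $V_0=y^j/x^{j+1}$ has property (P).

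On the level $H=E$ for $V_0$, use $x$ as time. Then $(y,p_y)$ moves with Hamiltonian $-(V_0+E)/p_y$. For $E=0$, substitution verifies the solutions
$$y=\beta(1-u^{-j})^{1/(j+1)},\qquad p_y=w\,(y/\beta)^j,\qquad u=\frac x{x_0},\qquad x_0^j=\frac{(j+1)\beta^{j-1}}{jw^2},$$
where $\beta w\neq0$. The constants $(\beta,w)$ are the limits of $(y,p_y)$ as $x\to\infty$. So they are canonical coordinates on a section $x=x_1$ with $|x_1|$ large.

These solutions have an end with velocity $(\dot x,\dot y)=(w,0)$. For small $E$, the nearby end has velocity $(w_E,E/w_E)$, with $w_E\to w$ as $E\to0$. Its branch is $E^jw_E^{-2j-1}$.

A closed loop on the zero-energy solution curve gives a return map $T_E$ with $T_0=\mathrm{id}$. Its first-order term in $E$ is the Hamiltonian field of
$$J=-\oint\frac{dx}{p_y}=-\frac{x_0}w\oint(1-u^{-j})^{-j/(j+1)}du.$$
By Lemma 5, we can choose the loop so that the last integral is nonzero. For $E\ne0$, property (P) gives $\{w_E,w_E\circ T_E\}=0$. Lemma 4 then gives $\partial_\beta^2J=0$. This is false, because for fixed $w$ the function $J$ is a nonzero multiple of $\beta^{1-1/j}$. ∎

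It remains to reduce an arbitrary potential to the rational case. We use Kronecker's criterion: a series $\sum_{k\geq0} a_k\mu^k$ over a field is rational if and only if $\det(a_{i+j})_{0\le i,j\le l}=0$ for all large $l$. It has the following consequence.

**(K)** *Let $K\supset\mathbb C$ be a field of meromorphic functions on a connected manifold. If a Laurent series in $K((\mu))$ specializes to a rational function at every point outside a meagre set, then it lies in $K(\mu)$.*

Indeed, after multiplying by a power of $\mu$, Baire's theorem gives one $l_0$ such that all the determinants with $l\ge l_0$ vanish on a non-meagre set. They then vanish identically.

**Proposition 10.** *Let $V$ be an integrable planar potential with a Darboux point, and suppose that $\det(q,\nabla V)\not\equiv0$. Then $V$ is the pull-back of a rational potential, and this rational potential has property (P) on the whole complement of its poles.*

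*Proof.* The vectors $v$ and $X$ are generically independent. So by (3) and Proposition 2, every meromorphic first integral of $H_\varepsilon$ is, at an end, a function of $v$ alone.

Take a small ball $B\subset\Omega$. For $q,p\in B$ and small $\varepsilon$, the forward real-time trajectory has an end, with velocity
$$v(q,p,\varepsilon)=p+\varepsilon G+O(\varepsilon^2),\qquad G=\int_0^\infty\nabla V(q+pt)\,dt.$$
The tangent planes to the level sets of $v$ are the graphs $\delta p=S\,\delta q$, where
$$S=-(\partial_pv)^{-1}\partial_qv=\sum_{k\ge1}\varepsilon^kS_k(q,p).$$
By (1), $S_k$ is homogeneous of degree $-k-1$ in $q$. These planes are Lagrangian and invariant under the flow. The invariance reads
$$p\cdot\partial_qS+\varepsilon\nabla V\cdot\partial_pS+S^2=\varepsilon\nabla^2V.\tag{7}$$

*Step 1: each $S_k$ is rational in $p$.* Let $I=(I_1,I_2)$ be the integrals of $H_1$. The matrix $\Sigma=-(\partial_pI)^{-1}\partial_qI$ is meromorphic on $\Omega\times\mathbb C^2$. It is well defined because $I(q,\mu p)$ is a pair of independent integrals of $H_{\mu^{-2}}$, hence a generically invertible function of $v$. For the same reason,
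$$\Sigma(q,\mu p)=\mu\,S(q,p,\mu^{-2})\qquad\text{for large }|\mu|.$$
So for generic $(q,p)\in B\times B$, the left side is meromorphic in $\mu$ on the whole Riemann sphere, and hence rational.

After shrinking $B$, the entries of $\Sigma$ are quotients of holomorphic functions near $B\times\{0\}$. Hence the Laurent coefficients of $\Sigma(q,\mu p)$ at $\mu=0$ lie in the field $K$ of rational functions of $p$ with coefficients meromorphic on $B$. By (K), the entries of $\Sigma(q,\mu p)$ lie in $K(\mu)$. Expanding at $\mu=\infty$ shows that each $S_k$ has entries in $K$.

*Step 2: $V$ is rational.* We have $S_1=-\partial_qG$, and $G$ is homogeneous of degree $-1$ in $q$. So $S_1q=G$. As in (6), $q\cdot G=-V(p)$. Therefore
$$V(p)=-q\cdot S_1(q,p)\,q,$$
which is rational in $p$. Let $\ell_i(q)=0$ be the distinct polar lines of this rational function.

*Step 3: $S$ is rational.* We show by induction that $S_k$ has entries in the ring
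$$\mathcal R=\mathbb C(p)\big[q,\ \ell_i(q)^{-1},\ \det(q,p)^{-1}\big].$$
By (7) and the induction hypothesis, $R_k=p\cdot\partial_qS_k$ has entries in $\mathcal R$. By homogeneity,
$$S_k(q,p)=-\int_0^\infty R_k(q+pt,p)\,dt.$$
The integrand has poles only at $t_i=-\ell_i(q)/\ell_i(p)$. The differences $t_i-t_j$ are units of $\mathcal R$. So partial fractions give
$$S_k=A_0+\sum_iA_i\log\frac{\ell_i(q)}{\ell_i(p)},$$
where $A_0$ and the $A_i$ have entries in $\mathcal R$. By Step 1, $S_k$ is rational in $p$. Continuing $p$ around the line $\ell_i(p)=0$ shows that $A_i=0$. This completes the induction.

As noted in Step 1, $S$ is rational in $\varepsilon$ for generic $(q,p)$. By (K), with $K=\mathbb C(q,p)$, it is rational in $(q,p,\varepsilon)$.

*Step 4: property (P).* Fix a small $\varepsilon\ne0$, and let $\Omega'\subset\mathbb C^2$ be the complement of the poles of $V$. The graph of $S$ is now a rational Lagrangian plane field on $\Omega'\times\mathbb C^2$, invariant under the flow by (7).

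Its pull-back by $\Psi^\tau$ is independent of $\tau$, and so is a meromorphic plane field on the connected manifold $\Omega'\times\mathbb C^2$. It equals $\ker dv$ on an open set, hence everywhere. The Hamiltonian fields of all branches therefore lie in one Lagrangian plane field, and (P) follows. ∎

**Proof of Theorem B.** The potentials $a/\sqrt{q\cdot q}$, $a/q_1+b/q_2$ and $ay/x^2+b/x$ have the respective additional integrals
$$q_1p_2-q_2p_1,\qquad \tfrac12p_1^2-a/q_1,\qquad \tfrac12p_y^2+a/x.$$

Conversely, let $V$ be integrable and put $\Theta=\det(q,\nabla V)$. The zeros of $\Theta$ in $\Omega$ are the Darboux points. If $\Theta\equiv0$, then $V=a/\sqrt{q\cdot q}$. If $\Theta\not\equiv0$ and $V$ has a Darboux point, apply Propositions 10 and 9.

Finally, suppose that $V$ is rational and has no Darboux point. A pole of $V$ of order $m$ gives a pole of $\Theta$ of order $m+1$ if it is non-isotropic, and of order $m$ if it is isotropic. So the reduced numerator of $\Theta$ vanishes on no line, and is constant. As $\Theta$ has degree $-1$, it has a single simple pole. Hence $V$ is a multiple of $1/x$ or $1/y$, which is in the list. ∎

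## 6. Complex potentials in dimension three

The restrictions on eigenvalues that follow from Theorems A and B fail for complex potentials when $n\ge3$. Take coordinates with $q\cdot q=2xy+z^2$, so that $H=p_xp_y+\frac12p_z^2-V$. For any $k\in\mathbb N$ put
$$V=\frac3x-\frac y{x^2}+\frac{\lambda z^2}{2x^3},\qquad\lambda=\frac{(k-1)(k+2)}2.$$
Then $c=(1,1,0)$ is a Darboux point with multiplier $-1$, and the Hessian operator at $c$ is $\operatorname{diag}(2,2,\lambda)$.

The equations of motion give $\dot x=p_y$, $\ddot x=-x^{-2}$ and $\ddot z=\lambda z/x^3$. So $I_1=\frac12p_y^2-1/x$ is conserved. Put $A=x$ if $k=0$, and otherwise
$$A=(2I_1)^{(k-1)/2}\,C^{(3/2)}_{k-1}\big(p_y/\sqrt{2I_1}\big),$$
where $C=C^{(3/2)}_{k-1}$ is the Gegenbauer polynomial. By parity, $A$ is a polynomial in $p_y$ and $I_1$. The equation $(t^2-1)C''+4tC'=2\lambda C$ gives $\ddot A=\lambda A/x^3$, which also holds for $k=0$.

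Hence $I_2=Ap_z-\dot Az$ is a rational first integral. It commutes with $I_1$, because $I_1$ depends only on $x,p_y$, while $I_2$ does not involve $y,p_x$. The functions $H,I_1,I_2$ are independent. So every eigenvalue allowed at first order occurs for an integrable complex meromorphic potential on $\mathbb C^3$, and on $\mathbb C^n$ after adding free coordinates.

For $n\ge3$, the classification of the complex potentials $W$ with only isotropic poles in Theorem A is left open.
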